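\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Cc}{\mathscr C}
\newcommand{\one}{\mathds 1}
\newcommand{\ups}{\upsilon}
\newcommand{\HH}{\textup{(H)}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The target harmonic measure under a second moment]{Conditioned random walks on linear groups: the target harmonic measure under a second moment condition}
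\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grama, Quint and Xiao constructed the target harmonic measure of a centered, proximal and strongly irreducible random walk on the general linear group, assuming an exponential moment. We prove their theorem under a moment of order two, and show that moments of all orders less than two do not suffice. We also prove that this measure is, up to a factor, the only harmonic Radon measure of the killed walk, and that it is the limit at infinity of the Green kernel. Under the same second moment condition we obtain the conditioned local limit theorem, uniformly in the starting point, and the ordinary local limit theorem for the norm cocycle in every dimension. The proofs use neither a spectral gap nor a dual walk.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and results}

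\subsection{Notation and background}
Let $\mathbb V$ be a Euclidean space of dimension at least $2$ and let $\mathbb G=\mathrm{GL}(\mathbb V)$. We write $\X$ for the projective space of $\mathbb V$, with the distance $d(\R v,\R v')=\|v\wedge v'\|/(\|v\|\|v'\|)$. For $g\in\mathbb G$ and $x=\R v\in\X$, put
\[
\sigma(g,x)=\log\frac{\|gv\|}{\|v\|},\qquad N(g)=\log\max\{\|g\|,\|g^{-1}\|\},
\]
so that $|\sigma(g,x)|\leq N(g)$. An element of $\mathbb G$ is proximal if it has an algebraically simple eigenvalue whose modulus exceeds that of all the others. A subsemigroup of $\mathbb G$ is proximal if it contains such an element. It is strongly irreducible if it preserves no finite union of proper non-zero subspaces.

Let $g_1,g_2,\ldots$ be independent elements of $\mathbb G$ with common law $\mu$, let $(\mathscr A_n)_{n\geq0}$ be their natural filtration, and let $\Gamma_\mu$ be the closed semigroup generated by $\supp\mu$. Set
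\[
G_n=g_n\cdots g_1,\qquad X_n^x=G_nx,\qquad S_n^x=\sigma(G_n,x),\qquad N_n=N(g_n),
\]
where $G_0$ is the identity. When $\E N_1<\infty$, the first Lyapunov exponent is $\lambda_\mu=\lim\frac1n\E\log\|G_n\|$. For $x\in\X$ and $t\in\R$, we consider the exit times
\[
\tau_{x,t}=\min\{k\geq1: t+S_k^x<0\},\qquad \check\tau_{x,t}=\min\{k\geq1: t-S_k^x<0\}.
\]
We write $\E(Y;D)$ for $\E(Y\one_D)$, $t^+$ for $\max\{t,0\}$, and $[t]$ for the integer part of $t$. If $J$ is an interval, $\one_J$ also denotes the indicator of $\X\times J$. The letter $c$ stands for positive constants which may vary, but never depend on $n$ or on the starting point $(x,t)$.

Suppose that $\Gamma_\mu$ is proximal and strongly irreducible and that $\lambda_\mu=0$. The main result of Grama, Quint and Xiao in \cite[Theorem 1.2]{GQXI} says that, if $\E e^{\alpha N_1}<\infty$ for some $\alpha>0$, then the measures
\begin{equation}\label{eq-rhon}
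h\mapsto\int_0^\infty t\,\E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big)\,dt
\end{equation}
on $\X\times\R$ converge vaguely, uniformly in $x$, to a Radon measure $\rho$ which does not depend on $x$. They call $\rho$ the target harmonic measure. It describes the endpoint of the walk in the conditioned local limit theorem, which they prove in \cite{GQXII} under the same hypotheses.

For sums of independent real variables, which correspond to $\dim\mathbb V=1$, the analogous statement only requires a finite variance. We show that the same is true for matrices. Our standing assumption is the following.

\medskip
\noindent\textbf{Condition (H).} \emph{The semigroup $\Gamma_\mu$ is proximal and strongly irreducible, the integral $\int_{\mathbb G}N(g)^2\mu(dg)$ is finite, and $\lambda_\mu=0$.}
\medskip

Under \HH, Benoist and Quint \cite{BQ16} proved that $S_n^x/\sqrt n$ converges in law to a centered normal variable with variance $\ups^2>0$. We denote its density by
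\[
\phi(s)=\frac1{\sqrt{2\pi}\,\ups}\,e^{-s^2/(2\ups^2)},
\]
and the unique $\mu$-stationary probability measure on $\X$ by $\nu$.

\subsection{Statement of the main results}
Let $\Cc$ be the space of bounded, uniformly continuous real functions on $\X\times\R$ which vanish on $\X\times(A,\infty)$ for some $A\geq0$. It contains the space $C_c(\X\times\R)$ of continuous functions with compact support.

\begin{theorem}\label{Thm-main}
Assume \HH. Then there are non-zero Radon measures $\rho$ and $\check\rho$ on $\X\times\R$, finite on every set $\X\times(-\infty,A]$, such that for every $h\in\Cc$, uniformly in $x\in\X$,
\begin{align}
\lim_{n\to\infty}\int_0^\infty t\,\E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big)\,dt&=\rho(h),\label{eq-main}\\
\lim_{n\to\infty}\int_0^\infty t\,\E\big(h(X_n^x,t-S_n^x);\ \check\tau_{x,t}>n-1\big)\,dt&=\check\rho(h).\label{eq-main-check}
\end{align}
\end{theorem}

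The remaining results are stated for $\rho$. Each of them also holds for $\check\rho$, with $-S_n^x$ and $\check\tau_{x,t}$ in place of $S_n^x$ and $\tau_{x,t}$.

Following \cite{GQXI}, we introduce the operators
\[
Ph(x,t)=\E\, h(X_1^x,t+S_1^x),\qquad Rh(x,t)=\one_{\{t\geq0\}}Ph(x,t),
\]
and call a positive Radon measure $\rho'$ on $\X\times\R$ \emph{harmonic} if $\rho'(Rh)=\rho'(h)$ for every Borel function $h\geq0$. Harmonicity of $\rho$ was proved in \cite[Corollary 1.4]{GQXI} under an exponential moment. It turns out to characterize $\rho$, without any growth condition.

\begin{theorem}\label{Thm-unique}
Assume \HH. Then $\rho$ is harmonic, and every harmonic Radon measure on $\X\times\R$ is a non-negative multiple of $\rho$.
\end{theorem}

The next statement gives a probabilistic meaning to $\rho$ and to its normalization.

\begin{theorem}\label{Thm-renewal}
Assume \HH. Then, for every $h\in\Cc$, uniformly in $x\in\X$,
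\begin{equation}\label{eq-renewal}
\lim_{t\to\infty}\E\sum_{n=1}^{\tau_{x,t}}h(X_n^x,t+S_n^x)=\frac2{\ups^2}\,\rho(h).
\end{equation}
Moreover $\rho(\X\times(-\infty,0))=\ups^2/2$, and as $t\to\infty$ the exit point $(X^x_{\tau_{x,t}},t+S^x_{\tau_{x,t}})$ converges in law to the restriction of $2\ups^{-2}\rho$ to $\X\times(-\infty,0)$.
\end{theorem}

The other properties of $\rho$ found in \cite{GQXI} take the following form.

\begin{corollary}\label{Cor-prop}
Assume \HH. The marginal of $\rho$ on $\R$ has a non-decreasing density $W$, and $W(t)/t\to1$ as $t\to\infty$. For every $h\in C_c(\X\times\R)$,
\begin{equation}\label{eq-plus-infty}
\lim_{t\to\infty}\frac1t\int h(y,s-t)\,\rho(dy,ds)=\int h(y,s)\,\nu(dy)\,ds.
\end{equation}
There is a constant $c$ such that, for every $r\geq0$,
\begin{equation}\label{eq-minus-infty}
\rho\big(\X\times(-\infty,-r)\big)\leq c\,\E\big((1+N_1-r)^2;\ N_1>r\big).
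\end{equation}
\end{corollary}

If $\E e^{\alpha N_1}<\infty$, the right-hand side of \eqref{eq-minus-infty} is $O(e^{-\alpha r})$, which is the rate in \cite[Corollary 1.6]{GQXI}.

The conditioned local limit theorem also holds under \HH. In \cite[Theorem 1.1]{GQXII} it is proved under an exponential moment, for fixed $t$.

\begin{theorem}\label{Thm-CLLT}
Assume \HH. Then $V(x,t)=\lim_{n\to\infty}\E(t+S_n^x;\tau_{x,t}>n)$ exists for all $x\in\X$ and $t\in\R$, and $V(x,t)/t\to1$ as $t\to\infty$, uniformly in $x$. For every $h\in\Cc$ there is a sequence $\ee_n\to0$ such that, for all $x\in\X$, $t\in\R$ and $n\geq1$,
\begin{equation}\label{eq-CLLT}
\Big|n^{3/2}\,\E\big(h(X_n^x,t+S_n^x);\tau_{x,t}>n-1\big)-\frac{2V(x,t)}{\sqrt{2\pi}\,\ups^3}\,e^{-\frac{(t^+)^2}{2\ups^2n}}\rho(h)\Big|\leq\ee_n(1+t^+).
\end{equation}
In particular, for fixed $t$, uniformly in $x$,
\begin{equation}\label{eq-exit}
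\lim_{n\to\infty}n^{3/2}\,\Pp(\tau_{x,t}=n)=\frac{V(x,t)}{\sqrt{2\pi}\,\ups}.
\end{equation}
\end{theorem}

These results rest on the ordinary local limit theorem under \HH, which we therefore prove as well.

\begin{theorem}\label{Thm-LLT}
Assume \HH. Then, for every $f\in C_c(\X\times\R)$,
\begin{equation}\label{eq-LLT}
\lim_{n\to\infty}\ \sup_{x\in\X,\,t\in\R}\Big|\sqrt n\,\E f(X_n^x,t+S_n^x)-\phi\Big(\frac t{\sqrt n}\Big)\int f(y,s)\,\nu(dy)\,ds\Big|=0.
\end{equation}
\end{theorem}

In Theorem \ref{Thm-LLT} the condition $\lambda_\mu=0$ is only a normalization, since the matrices can be multiplied by $e^{-\lambda_\mu}$.

\subsection{Optimality of the assumptions}
In Theorem \ref{Thm-main}, the exponent $2$ cannot be lowered and proximality cannot be dropped.

\begin{proposition}\label{Prop-sharp}
\textup{(1)} In every dimension at least $2$, there are a law $\mu$ and a function $h\in C_c(\X\times\R)$ such that $\Gamma_\mu$ is proximal and strongly irreducible, $\E N_1^p<\infty$ for all $0<p<2$, $\lambda_\mu=0$, and the sequence \eqref{eq-rhon} is unbounded for every $x$.

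\textup{(2)} In dimension $4$, there is a finitely supported law $\mu$, with $\Gamma_\mu$ strongly irreducible and $\lambda_\mu=0$, such that the sequence \eqref{eq-rhon} has no limit for some $x$ and some $h\in C_c(\X\times\R)$.
\end{proposition}

\subsection{Proof strategy and organization of the paper}
The construction in \cite{GQXI} goes through a dual walk perturbed by functions of the future, which are approximated at an exponential rate. We work with the forward walk instead, and define $\rho$ by \eqref{eq-renewal}.

In Section \ref{Sec-approx} we show that two trajectories driven by the same matrices have exponentially close increments after time $n$, except on an event of probability $o(1/n)$. This replaces the spectral gap. It leads twice to an inequality of the form
\[
a_{3n}\leq\tfrac16a_n+\tfrac cn ,
\]
which forces $a_n=O(1/n)$. In Section \ref{Sec-LLT}, $a_n$ is the norm of a characteristic function, and we obtain Theorem \ref{Thm-LLT}. In Section \ref{Sec-killed}, which collects the bounds for the killed walk, $a_n$ is the supremum of $\Pp(\tau_{x,t}=n)$ over all starting points.

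In Section \ref{Sec-target} we prove that the Green kernel $\sum_nR^nh$ has a limit at infinity. When $t$ is of order $\sqrt n$, the invariance principle describes how this sum is spread over time, and the local limit theorem shows that its terms vary slowly with $n$. This gives the asymptotics of each term, and Theorem \ref{Thm-main} follows by integrating in $t$. Theorems \ref{Thm-unique} and \ref{Thm-renewal} and Corollary \ref{Cor-prop} are proved in the same section. Theorem \ref{Thm-CLLT} is proved in Section \ref{Sec-CLLT}, and Proposition \ref{Prop-sharp} in Section \ref{Sec-examples}.

\subsection{Related work}
Under an exponential moment, the function $V$ and the tail of $\tau_{x,t}$ were obtained by Grama, Le Page and Peign\'e \cite{GLP17}, who adapted the method of Denisov and Wachtel \cite{DW15}. The papers closest to ours are \cite{GQXI,GQXII}, from which we take the definition of $\rho$ and the operator $R$. To our knowledge, the uniqueness in Theorem \ref{Thm-unique} and the formula \eqref{eq-renewal} are new even under an exponential moment.

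The local limit theorem under an exponential moment goes back to Le Page \cite{LeP82}; see \cite{BQ16b} and, for recent extensions under the same moment condition, \cite{GQX26,BM26}. Under a second moment it was proved for $\mathrm{SL}_2(\mathbb C)$ by Dinh, Kaufmann and Wu \cite{DKW}, through a spectral gap on a Sobolev space. In general dimension, the central limit theorem under a second moment is due to Benoist and Quint \cite{BQ16}, and Berry--Esseen bounds under a moment of order $2+\delta$ to Cai, Shao, Xiao and Zhang \cite{CSXZ}. We are not aware of an earlier proof of Theorem \ref{Thm-LLT} in general dimension.

Several ideas below are borrowed. The martingale approximation of \cite{BQ16} is essential. The exclusion of unimodular eigenvalues in Lemma \ref{Lem-qual} is a classical argument, see \cite{GL16,BQ16b}, and so is the extension of the class of test functions in the proof of Theorem \ref{Thm-LLT}, see \cite[Chapter 10]{Bre68}. The first two assertions of Lemma \ref{Lem-stop} are a form of the continuity condition in Kesten's renewal theorem \cite{Kes74}, which was applied to matrix products with a drift in \cite{GL16}. Lemma \ref{Lem-int} exploits the link between persistence probabilities and the expected maximum, used for stationary increments in \cite{AGP18}. The use of the invariance principle, rather than a strong approximation, for first passage problems appears in \cite{DSW18}. Finally, \eqref{eq-renewal} and the entrance from infinity are familiar for walks on the line \cite{Spi}.

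%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation properties of the walk}\label{Sec-approx}

Condition \HH\ is in force in Sections \ref{Sec-approx} to \ref{Sec-CLLT}.

\subsection{Martingale approximation}
We use three known facts about products of random matrices.

\begin{itemize}
\item[(F1)] The stationary measure $\nu$ is unique, and $\lim\frac1n\E\log\|\wedge^2G_n\|<2\lambda_\mu=0$. See \cite{GR85} and \cite[Part A, Chapter III]{BL85}.
\item[(F2)] There is a continuous function $\psi$ on $\X$ such that, for every $x$,
\[
M_n^x=S_n^x+\psi(X_n^x)-\psi(x)
\]
is a martingale. There is $\ups>0$ such that, for every $x$, $S_n^x/\sqrt n$ converges in law to the density $\phi$. See \cite[Section 4.3, Theorem 1.1 and the remarks after it]{BQ16}.
\item[(F3)] If $\dim\mathbb V\geq2$ and $\Gamma\subset\mathbb G$ is a proximal and strongly irreducible semigroup, then the logarithms of the spectral radii of its proximal elements generate a dense subgroup of $\R$. See \cite{GU05} and \cite[Sections 1 and 2]{GL16}.
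\end{itemize}

Put $\overline S{}^x_n=\max_{k\leq n}|S_k^x|$.

\begin{lemma}\label{Lem-UI}
The variables $(\overline S{}^x_n)^2/n$, for $n\geq1$ and $x\in\X$, are uniformly integrable. In particular $\E(\overline S{}^x_n)^2\leq cn$, and $\sup_x\Pp(\overline S{}^x_n>\eta n)=o(1/n)$ for every $\eta>0$. The same holds for sums of centered, square integrable, independent and identically distributed variables.
\end{lemma}

\begin{proof}
The increments $D_k$ of $M^x$ satisfy $|D_k|\leq N_k+2\|\psi\|_\infty$. Given $K>0$, write $M^x=M'+M''$, where $M'$ is the martingale with increments $D_k\one_{\{N_k\leq K\}}-\E(D_k\one_{\{N_k\leq K\}}|\mathscr A_{k-1})$. The inequalities of Burkholder and Doob give
\[
\E\max_{k\leq n}|M'_k|^4\leq c_Kn^2,\qquad \E\max_{k\leq n}|M''_k|^2\leq4n\,\E\big((N_1+2\|\psi\|_\infty)^2;N_1>K\big).
\]
The last expectation tends to $0$ as $K\to\infty$, which proves uniform integrability. The proof for independent sums is the same.
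\end{proof}

\subsection{Comparison of two trajectories}
For $x,x'\in\X$ and $k\geq1$, let
\[
\Delta_k=d(X_k^x,X_k^{x'})+\big|\sigma(g_k,X_{k-1}^x)-\sigma(g_k,X_{k-1}^{x'})\big|.
\]

\begin{lemma}\label{Lem-contr}
There is $a>0$ such that the events $E_n=\{\Delta_k\leq e^{-ak}\text{ for all }k\geq n\}$ satisfy
\[
\beta_n:=\sup_{x,x'\in\X}\Pp(E_n^c)=o(1/n).
\]
\end{lemma}

\begin{proof}
By (F1) we can choose $p\geq1$ and $a>0$ with $\E\log\|\wedge^2G_p\|=-2ap$. The sum $Z_j=\sum_{i=1}^j\log\|\wedge^2(g_{ip}\cdots g_{(i-1)p+1})\|$ has independent, identically distributed, square integrable terms. We have the elementary bounds
\begin{gather*}
\log d(X_k^x,X_k^{x'})\leq\log\|\wedge^2G_k\|-S_k^x-S_k^{x'}\leq Z_{[k/p]}+2p\max_{j\leq k}N_j-S_k^x-S_k^{x'},\\
|\sigma(g,y)-\sigma(g,y')|\leq\sqrt2\,e^{2N(g)}d(y,y').
\end{gather*}
Let $\eta=a/(4p+10)$. By Lemma \ref{Lem-UI}, and since $\Pp(N_1>\eta n)=o(n^{-2})$, the four quantities $|S_k^x|$, $|S_k^{x'}|$, $N_k$ and $|Z_{[k/p]}+2ak|$ are at most $\eta n$ for all $1\leq k\leq2n$, except on an event whose probability is $o(1/n)$ uniformly in $x,x'$. Outside this event, for large $n$ and $n\leq k\leq2n$,
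\[
\Delta_k\leq c\,e^{-2ak+(2p+5)\eta n}\leq e^{-ak}.
\]
It remains to sum the exceptional probabilities over the blocks $[2^jn,2^{j+1}n]$, $j\geq0$.
\end{proof}

\begin{lemma}\label{Lem-stop}
For every $\ee\in(0,1)$ there are $\delta>0$ and $n_0\geq1$ such that, whenever $d(x,x')\leq\delta$, there is a stopping time $T\geq1$ with the following properties:
\begin{enumerate}
\item $d(X_k^x,X_k^{x'})\leq\ee$ and $|S_k^x-S_k^{x'}|\leq\ee$ for $0\leq k<T$;
\item $\Pp(T<\infty)\leq\ee$;
\item $\Pp(n\leq T<\infty)\leq\beta_n$ for $n\geq n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T=\inf\{k\geq1:\Delta_k>\ee/(2k^2)\}$. Then (1) holds if $\delta\leq\ee$. Choose $n_0$ such that $\beta_{n_0}\leq\ee/2$ and $e^{-ak}\leq\ee/(2k^2)$ for $k\geq n_0$. This gives (3). For fixed $g_1,\ldots,g_{n_0}$, the supremum of $\max_{k\leq n_0}\Delta_k$ over the pairs with $d(x,x')\leq\delta$ tends to $0$ with $\delta$. Hence $\Pp(T<n_0)\leq\ee/2$ for small $\delta$, and (2) follows.
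\end{proof}

\subsection{The invariance principle}
Let $(B_r)_{r\geq0}$ be a standard Brownian motion.

\begin{lemma}\label{Lem-FCLT}
For every sequence $(x_n)$ in $\X$, the pair $\big(X_n^{x_n},(S^{x_n}_{[nr]}/\sqrt n)_{0\leq r\leq1}\big)$ converges in law to the product of $\nu$ and of the law of $(\ups B_r)_{0\leq r\leq1}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous on $\X$. Applying Lemma \ref{Lem-contr} and integrating in $x'$ against $\nu$, we get
\begin{equation}\label{eq-equid}
\lim_{k\to\infty}\sup_x|\E\varphi(X_k^x)-\nu(\varphi)|=0.
\end{equation}
By expanding the square, it follows that $\frac1n\sum_{k<n}\varphi(X_k^x)\to\nu(\varphi)$ in $L^2$, uniformly in $x$. With $\varphi(y)=\E(M_1^y)^2$, this is the convergence of the normalized conditional variances of $M^{x_n}$. The Lindeberg condition holds because the increments are bounded by $N_k+2\|\psi\|_\infty$. The martingale invariance principle \cite[Theorem 18.2]{Bil99} gives the convergence of the path, and the variance is $\ups^2$ by (F2).

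For the joint convergence, fix $k$. Stopping the rescaled path at step $n-k$ changes it by a quantity which tends to $0$ in probability. We condition on $\mathscr A_{n-k}$, let $n\to\infty$, and then let $k\to\infty$ using \eqref{eq-equid}.
\end{proof}

In particular $\tau_{x,t}$ is almost surely finite. Also, for some $\eta>0$ and all large $j$, we have $\inf_x\Pp(S_j^x<-\eta\sqrt j)\geq1/4$. So for every $A\geq0$ there is an integer $j_A\geq1$ with
\begin{equation}\label{eq-jA}
j_A\leq c(1+A)^2,\qquad\inf_{x\in\X}\Pp(S^x_{j_A}<-A)\geq\tfrac14,
\end{equation}
where $c$ does not depend on $A$.

The lemmas of this section and (F2) remain true when $\sigma$ and $\psi$ are replaced by $-\sigma$ and $-\psi$, and the arguments of Sections \ref{Sec-LLT} to \ref{Sec-CLLT} apply to $-\sigma$ without change. We therefore only treat $\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
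\section{The local limit theorem in the absence of conditioning}\label{Sec-LLT}

\subsection{Decay of the characteristic functions}
For $\theta\in\R$, define a contraction $P_\theta$ of the space $C(\X)$ of complex continuous functions by $P_\theta\varphi(x)=\E\, e^{i\theta S_1^x}\varphi(X_1^x)$. Then $P_\theta^n\varphi(x)=\E\, e^{i\theta S_n^x}\varphi(X_n^x)$.

\begin{proposition}\label{Prop-Fourier}
Let $\varphi$ be a Lipschitz function on $\X$ and let $K>0$. There is $c>0$ such that, for $n\geq1$ and $|\theta|\leq K$,
\[
\|P_\theta^n\varphi\|_\infty\leq\frac c{1+n\theta^2}.
\]
\end{proposition}

We start with a qualitative version.

\begin{lemma}\label{Lem-qual}
Let $\varphi\in C(\X)$ and $K,\ee>0$. There is $A>0$ such that $\|P_\theta^n\varphi\|_\infty\leq\ee$ whenever $|\theta|\leq K$ and $n\theta^2\geq A$.
\end{lemma}

\begin{proof}
Fix $\theta\neq0$. We first show that $P_\theta$ has no eigenvalue of modulus one. Suppose that $P_\theta f=e^{i\theta b}f$ with $b\in\R$ and $\|f\|_\infty=1$, and let $Y=\{|f|=1\}$. By strict convexity of the disc, $e^{i\theta(\sigma(g,x)-b)}f(gx)=f(x)$ for $x\in Y$ and $g\in\supp\mu$. Let $\Gamma$ be the closed semigroup generated by $e^{-b}\supp\mu$. It is proximal and strongly irreducible, it preserves $Y$, and
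\[
e^{i\theta\sigma(g,x)}f(gx)=f(x)\qquad(g\in\Gamma,\ x\in Y).
\]
Let $g\in\Gamma$ be proximal. By irreducibility, the closed set $Y$ lies in no projective hyperplane, so it contains the attracting fixed point $x_g$ of $g$. Hence $\theta\sigma(g,x_g)\in2\pi\mathbb Z$. As $\sigma(g,x_g)$ is the logarithm of the spectral radius of $g$, this contradicts (F3).

By Lemma \ref{Lem-stop}, every orbit of $P_\theta$ in $C(\X)$ is equicontinuous, hence relatively compact. By the Jacobs--de Leeuw--Glicksberg theorem \cite[Section 2.4]{Kre85}, the powers of a contraction with relatively compact orbits and no unimodular eigenvalue tend strongly to $0$. Thus $\|P_\theta^n\varphi\|_\infty$ decreases to $0$. By Dini's theorem, the convergence is uniform for $\theta$ in compact subsets of $\R\smallsetminus\{0\}$.

Now choose $A$ with $\|\varphi\|_\infty e^{-\ups^2A/2}<\ee$. By Lemma \ref{Lem-FCLT}, $P_\theta^{[A/\theta^2]}\varphi$ converges uniformly to $\nu(\varphi)e^{-\ups^2A/2}$ as $\theta\to0$. Since $P_\theta$ is a contraction, the assertion holds for $|\theta|\leq\theta_0$, for some $\theta_0>0$. The range $\theta_0\leq|\theta|\leq K$ is covered by the previous paragraph, after enlarging $A$.
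\end{proof}

\begin{lemma}\label{Lem-rec}
Let $(a_n)_{n\geq1}$ be non-negative and non-increasing, and let $C\geq0$. If $a_{3n}\leq a_n/6+C/n$ for all $n\geq n_1$, then $na_n\leq3(n_1a_1+6C)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
The numbers $b_j=3^jn_1a_{3^jn_1}$ satisfy $b_{j+1}\leq b_j/2+3C$, so that $b_j\leq n_1a_1+6C$. The other values of $n$ are handled by monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-Fourier}]
Let $0<|\theta|\leq K$, $F_n=P_\theta^n\varphi$ and $a_n=\|F_n\|_\infty$. The constants below do not depend on $\theta$. Put $\ee=1/(6K+18)$ and let $\delta$ be given by Lemma \ref{Lem-stop}. Since $F_{2n}(x)=\E\, e^{i\theta S_n^x}F_n(X_n^x)$, we have
\[
|F_{2n}(x)-F_{2n}(x')|\leq a_n\,\E\big|e^{i\theta S_n^x}-e^{i\theta S_n^{x'}}\big|+\E\big|F_n(X_n^x)-F_n(X_n^{x'})\big|.
\]
If $d(x,x')\leq\delta$, the first expectation is at most $(K+2)\ee$. By conditioning on $\mathscr A_n$ and by Lemma \ref{Lem-contr}, the second one is at most
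\[
\E\big|e^{i\theta(S_{2n}^x-S_n^x)}\varphi(X_{2n}^x)-e^{i\theta(S_{2n}^{x'}-S_n^{x'})}\varphi(X_{2n}^{x'})\big|\leq2\|\varphi\|_\infty\beta_n+ce^{-an}\leq\frac cn.
\]
Let $(\chi_i)$ be a finite continuous partition of unity on $\X$ whose supports have diameter at most $\delta$, and pick $x_i\in\supp\chi_i$. Then
\begin{equation}\label{eq-finite-rank}
\Big\|F_{2n}-\sum_iF_{2n}(x_i)\chi_i\Big\|_\infty\leq(K+2)\ee\,a_n+\frac cn.
\end{equation}
By Lemma \ref{Lem-qual} there is $A$ such that $\sum_i\|P_\theta^n\chi_i\|_\infty\leq\ee$ when $n\theta^2\geq A$. Applying $P_\theta^n$ to the function in \eqref{eq-finite-rank}, we find, for such $n$,
\[
a_{3n}\leq(K+3)\ee\,a_n+\frac cn=\frac{a_n}6+\frac cn.
\]
Lemma \ref{Lem-rec} with $n_1=[A/\theta^2]+1$ gives $na_n\leq c/\theta^2$, because $|\theta|\leq K$. Since also $a_n\leq\|\varphi\|_\infty$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-LLT}}
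First let $f=\varphi\otimes q$, where $\varphi\geq0$ is Lipschitz and $q$ is a complex continuous integrable function whose Fourier transform $\widehat q(\theta)=\int e^{-i\theta s}q(s)ds$ has compact support. Fourier inversion gives
\[
\sqrt n\,P^nf(x,t)=\frac1{2\pi}\int_\R\widehat q\Big(\frac z{\sqrt n}\Big)e^{izt/\sqrt n}\,P^n_{z/\sqrt n}\varphi(x)\,dz.
\]
By Proposition \ref{Prop-Fourier}, the integrand is bounded by $c/(1+z^2)$. By Lemma \ref{Lem-FCLT}, $P^n_{z/\sqrt n}\varphi\to\nu(\varphi)e^{-\ups^2z^2/2}$ uniformly on $\X$, for each $z$. Dominated convergence yields \eqref{eq-LLT} for this $f$.

Next take points $(x_n,t_n)$ and a subsequence along which $\phi(t_n/\sqrt n)$ has a limit $l$. The function $q_0(s)=s^{-2}(\sin^2s+\sin^2\pi s)$ is positive, and all the functions $e^{ius}q_0(s)$ are of the above type. Therefore the Fourier transforms of the finite measures
\[
J\mapsto\sqrt n\,\E\big(\varphi(X_n^{x_n})q_0(t_n+S_n^{x_n});\ t_n+S_n^{x_n}\in J\big)
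\]
converge to that of $l\,\nu(\varphi)q_0(s)ds$, and these measures converge weakly. Testing them against $q/q_0$, we obtain \eqref{eq-LLT} for $f=\varphi\otimes q$ with $q\in C_c(\R)$. In particular,
\begin{equation}\label{eq-conc}
\sup_{x\in\X,\,t\in\R}\Pp(S_n^x\in[t,t+1])\leq\frac c{\sqrt n}.
\end{equation}
Every $f\in C_c(\X\times\R)$ is a uniform limit of linear combinations of such products, supported in a fixed compact set. In view of \eqref{eq-conc}, the theorem follows. \qed

\subsection{A smoothing inequality}
We will apply the local limit theorem to functions which are discontinuous because of the killing. They only have a one-sided regularity, which we measure by
\[
\omega_{\delta,\ee}(F)=\sup\big\{(F(x,t)-F(x',t'))^+:\ d(x,x')\leq\delta,\ \ee\leq t'-t\leq3\ee\big\}.
\]
Put $\phi_n(s)=n^{-1/2}\phi(s/\sqrt n)$ and $\Phi_nF(t)=\int F(y,s)\phi_n(s-t)\,\nu(dy)\,ds$. We have
\begin{equation}\label{eq-gauss}
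\|\phi_n(\cdot+r)-\phi_n\|_{L^1}\leq\frac{c|r|}{\sqrt n},\qquad\|\phi_{n+j}-\phi_n\|_{L^1}\leq\frac{cj}n\qquad(r\in\R,\ j\geq0).
\end{equation}

\begin{lemma}\label{Lem-smooth}
For all $\delta,\ee>0$ there is a sequence $\gamma_n\to0$ such that, for every bounded real Borel function $F$ on $\X\times\R$ and all $(x,t)$,
\[
|P^nF(x,t)-\Phi_nF(t)|\leq\omega_{\delta,\ee}(F)+\gamma_n\|F\|_\infty.
\]
\end{lemma}

\begin{proof}
By translation we may assume $t=0$. Let $(\chi_i)$ be a finite continuous partition of unity on $\X$ whose supports have diameter at most $\delta$. The functions $\chi_{i,l}(y,s)=\chi_i(y)(1-|2s/\ee-l|)^+$, $l\in\mathbb Z$, form a partition of unity on $\X\times\R$. We claim that
\[
\gamma_n':=\sup_x\sum_{i,l}|P^n\chi_{i,l}(x,0)-\Phi_n\chi_{i,l}(0)|\to0.
\]
Indeed, each term is $o(n^{-1/2})$ uniformly in $x$ and $l$, by Theorem \ref{Thm-LLT}. For large $K$, the terms with $|l|>K\sqrt n$ contribute at most $c/K^2$, by Chebyshev's inequality.

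Let $\overline F=\sum_{i,l}\chi_{i,l}\sup_{\supp\chi_{i,l}}F$. Then $F(y,s)\leq\overline F(y,s)\leq F(y,s+2\ee)+\omega_{\delta,\ee}(F)$. Hence
\[
P^nF(x,0)\leq\Phi_n\overline F(0)+\gamma_n'\|F\|_\infty\leq\Phi_nF(2\ee)+\omega_{\delta,\ee}(F)+\gamma_n'\|F\|_\infty,
\]
and \eqref{eq-gauss} gives the upper bound. For the lower bound, replace the suprema by infima. The resulting function lies between $F(y,s-2\ee)-\omega_{\delta,\ee}(F)$ and $F(y,s)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for the killed walk}\label{Sec-killed}

For $n\geq1$ we have
\[
R^nh(x,t)=\one_{\{t\geq0\}}\,\E\big(h(X_n^x,t+S_n^x);\ \tau_{x,t}>n-1\big).
\]
The Green kernel is $\Gr h=\sum_{n\geq1}R^nh$. For $t\geq0$, it is the expectation in \eqref{eq-renewal}. Since $R^kh$ vanishes on $\X\times(-\infty,0)$, the Markov property gives
\begin{equation}\label{eq-Markov}
R^{m+k}h(x,t)=\E\big(R^kh(X_m^x,t+S_m^x);\ \tau_{x,t}>m\big)\qquad(t\geq0,\ m\geq0,\ k\geq1).
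\end{equation}
For $A\geq0$ we write
\[
v_n^A=R^n\one_{(-\infty,A]},\qquad w_n=R^n\one_{(-\infty,0)}.
\]
Thus $w_n(x,t)=\Pp(\tau_{x,t}=n)$ for $t\geq0$.

\subsection{The Green kernel and the harmonic function}
Given that $\tau_{x,t}\geq n$ and $t+S_n^x\leq A$, the walk is negative at time $n+j_A$ with probability at least $1/4$, by \eqref{eq-jA}. Therefore
\begin{equation}\label{eq-vw}
v_n^A\leq4\sum_{j=0}^{j_A}w_{n+j}.
\end{equation}
Summing over $n$, we get, with $c$ independent of $A$,
\begin{equation}\label{eq-Green}
\Gr\one_{(-\infty,A]}\leq c(1+A)^2.
\end{equation}
Let $t,r\geq0$. Since $N_{k+1}$ is independent of $\mathscr A_k$, it follows from \eqref{eq-Green} that
\begin{align}
\Pp(t+S^x_{\tau_{x,t}}<-r)&\leq\sum_{k\geq0}\Pp(\tau_{x,t}>k,\ t+S_k^x<N_{k+1}-r)\notag\\
&\leq c\,\E\big((1+N_1-r)^2;N_1>r\big)=:\varkappa(r).\label{eq-over}
\end{align}
Note that $\varkappa(r)\to0$ as $r\to\infty$.

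Put $V_n(x,t)=\E(t+S_n^x;\tau_{x,t}>n)$.

\begin{lemma}\label{Lem-V}
For $x\in\X$, $t\geq0$ and $n\geq1$, we have $V_n(x,t)\leq c(1+t)$ and
\begin{equation}\label{eq-tail}
\Pp(\tau_{x,t}>n)\leq c\,\frac{1+t}{\sqrt n},\qquad\E\big((t+S_n^x)^2;\tau_{x,t}>n\big)\leq c(1+t)(t+\sqrt n).
\end{equation}
There is a function $V$ such that $(V_n-V)/(1+t^+)\to0$ uniformly on $\X\times\R$. It satisfies $V(x,t)=\E(V(X_1^x,t+S_1^x);t+S_1^x\geq0)$, and $V(x,t)/t\to1$ as $t\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
Fix $x$, $t\geq0$ and $n$. Write $\tau=\tau_{x,t}$, $Y_k=t+S_k^x$, and
\[
b_n=\E(|Y_\tau|;\tau\leq n),\qquad\Lambda=1+t+2\|\psi\|_\infty+b_n.
\]
These are finite, since $|Y_\tau|\leq N_\tau$. If $\zeta\leq n$ is a stopping time, optional stopping for $M^x$ at $\zeta\wedge\tau$ gives
\begin{equation}\label{eq-opt}
\E(Y_\zeta;\tau>\zeta)\leq\Lambda.
\end{equation}
Hence, for $y\geq1$, the probability that $Y_k\geq y$ for some $k\leq n$ with $k<\tau$ is at most $\Lambda/y$. Apply the Markov property at the first such $k$, and then \eqref{eq-Green}. The expected number of $k\leq n$ with $k<\tau$ and $Y_k\in[y,2y]$ is thus at most $c\Lambda y$. Summing over dyadic values of $y$, and using \eqref{eq-Green} for the interval $[0,1]$, we obtain
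\begin{equation}\label{eq-occ}
\sum_{k=0}^n\Pp(\tau>k,\ Y_k\leq y)\leq c\Lambda(1+y)\qquad(y\geq0).
\end{equation}
Both $|Y_\tau|$ and $Y_{\tau-1}$ are at most $N_\tau$. So, for $r>0$,
\[
\E(|Y_\tau|;\tau\leq n,N_\tau>r)\leq\sum_{k<n}\E(N_{k+1};N_{k+1}>r,\tau>k,Y_k\leq N_{k+1})\leq\Lambda\,\eta(r),
\]
where $\eta(r)=c\,\E(N_1(1+N_1);N_1>r)$ tends to $0$ as $r\to\infty$. Thus $b_n\leq r+\Lambda\eta(r)$. Choosing $r$ with $\eta(r)\leq1/2$, we find $\Lambda\leq c(1+t)$. By \eqref{eq-opt}, this bounds $V_n$. Letting $n\to\infty$ in the last display, we also get
\begin{equation}\label{eq-UI-over}
\E(|Y_\tau|;\tau>m)\leq r\,\Pp(\tau>m)+c\,\eta(r)(1+t)\qquad(m\geq0,\ r>0).
\end{equation}

By \eqref{eq-occ} with $y=\sqrt n$, and by \eqref{eq-opt} together with Markov's inequality,
\[
n\,\Pp(\tau>n)\leq\E(\tau\wedge n)=\sum_{k<n}\Pp(\tau>k)\leq c\Lambda(1+\sqrt n)+n\frac\Lambda{\sqrt n}\leq c(1+t)\sqrt n.
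\]
Moreover $\E Y_{\tau\wedge n}^2\leq c(1+t)^2+2\E(M^x_{\tau\wedge n})^2\leq c(1+t)^2+c\,\E(\tau\wedge n)$. This proves \eqref{eq-tail}.

Optional stopping gives $V_n(x,t)=t+\psi(x)-\E\psi(X^x_{\tau\wedge n})+b_n$. Define
\[
V(x,t)=t+\psi(x)-\E\psi(X_\tau^x)+\E|Y_\tau|.
\]
By \eqref{eq-tail} and \eqref{eq-UI-over}, for every $r>0$,
\[
\frac{|V(x,t)-V_n(x,t)|}{1+t}\leq\frac{c(1+r)}{\sqrt n}+c\,\eta(r),\qquad|V(x,t)-t|\leq c+r+c\,\eta(r)(1+t).
\]
This gives the uniform convergence for $t\geq0$ and the asymptotics of $V$. Finally, for every $t\in\R$ we have $V_{n+1}(x,t)=\E(V_n(X_1^x,t+S_1^x);t+S_1^x\geq0)$, and $t+S_1^x\leq t^++N_1$. The uniform convergence for $t<0$ and the equation for $V$ follow.
\end{proof}

\subsection{Bounds integrated over the starting level}

\begin{lemma}\label{Lem-int}
For every $A\geq0$ there is $c>0$ such that, for $n\geq1$,
\begin{equation}\label{eq-int0}
\sup_x\int_0^\infty v_n^A(x,t)\,dt\leq\frac c{\sqrt n}.
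\end{equation}
Moreover,
\begin{equation}\label{eq-int1}
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \sup_x\int_{K\sqrt n}^\infty t\,v_n^A(x,t)\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
For a non-decreasing function $f\geq0$ on $\R$, put
\[
I_n^A(x,f)=\int_0^\infty f(t)v_n^A(x,t)\,dt,\qquad\overline I_n(f)=\int_\X I_n^{A+1}(y,f)\,\nu(dy).
\]
For $t\geq0$, the event $\{\tau_{y,t}\leq k\}$ is contained in $\{\overline S{}^y_k>t\}$. So \eqref{eq-vw} gives, for $n\geq j_{A+1}$,
\begin{equation}\label{eq-Cesaro}
\sum_{k=1}^n\overline I_k(f)\leq c\,\sup_y\E\int_0^{\overline S{}^y_{2n}}f(t)\,dt.
\end{equation}
We will compare $I_n^A(x,f)$ with a positive proportion of the terms of this sum. Let
\[
H^x_{m,n}=\max_{m\leq i<n}(S_n^x-S_i^x),
\]
and note that $H^x_{0,n}\geq H^x_{m,n}\geq-N_n$. The change of variable $u=t+S_n^x$ gives
\begin{equation}\label{eq-change}
I_n^A(x,f)=\E\int_{-\infty}^Af(u-S_n^x)\one_{\{u\geq H^x_{0,n}\}}\,du.
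\end{equation}
Let $n/2\leq m\leq3n/4$, and let $x'$ be a random point with law $\nu$, independent of the matrices. Then $(S^{x'}_{m+i}-S_m^{x'})_{i\geq0}$ has the same law as $(S_i^{x'})_{i\geq0}$. For large $n$, on the event $E_m$ of Lemma \ref{Lem-contr},
\begin{equation}\label{eq-couple}
\big|(S_n^x-S_i^x)-(S_n^{x'}-S_i^{x'})\big|\leq1\qquad(m\leq i<n),
\end{equation}
so that $u\geq H^x_{m,n}$ implies $u+1\geq H^{x'}_{m,n}$. Taking $f=1$ in \eqref{eq-change}, we obtain
\[
I_n^A(x,1)\leq\overline I_{n-m}(1)+\E(A+N_n;E_m^c)\leq\overline I_{n-m}(1)+c\sqrt{\beta_m}.
\]
We average over $m$, and use \eqref{eq-Cesaro} and Lemmas \ref{Lem-UI} and \ref{Lem-contr}. This proves \eqref{eq-int0} for large $n$. For the remaining $n$, use $I_n^A(x,1)\leq A+\E N_1$.

Now let $f_b(t)=(t-b)^+$ with $b=K\sqrt n$. In \eqref{eq-change}, replace $H^x_{0,n}$ by $H^x_{m,n}$ and use
\[
f_{2b}(u-S_n^x)\leq f_b(-S_m^x)+f_b\big(u-(S_n^x-S_m^x)\big).
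\]
By conditioning on $\mathscr A_m$ and by \eqref{eq-int0}, the first term contributes at most $cn^{-1/2}\,\E f_b(\overline S{}^x_n)$. By \eqref{eq-couple}, the second term contributes at most $\overline I_{n-m}(f_b)$ on $E_m$. On $E_m^c$ it contributes at most
\[
\E\big((A+N_n)(A+N_n+|S_{n-1}^x-S_m^x|);E_m^c\big)\leq\E\big((A+N_n)^2;E_m^c\big)+c\sqrt{n\beta_m}.
\]
Here we used the Cauchy--Schwarz inequality and the independence of $N_n$ and $\mathscr A_{n-1}$. Since $\beta_m=o(1/n)$, this tends to $0$ uniformly in $x$ and $m$. Averaging over $m$ and using \eqref{eq-Cesaro}, we arrive at
\[
I_n^A(x,f_{2b})\leq c\,\E\Big(\frac{\overline S{}^x_n}{\sqrt n}-K\Big)^++c\,\sup_y\E\bigg[\Big(\Big(\frac{\overline S{}^y_{2n}}{\sqrt n}-K\Big)^+\Big)^2\bigg]+o(1),
\]
with $c$ independent of $K$. By Lemma \ref{Lem-UI}, both expectations tend to $0$ as $K\to\infty$, uniformly in $n$ and in the starting point. As $t\leq2f_{2b}(t)$ for $t\geq4b$, this proves \eqref{eq-int1}.
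\end{proof}

\subsection{Pointwise bounds and regularity}

\begin{proposition}\label{Prop-point}
For every $A\geq0$ there is $c>0$ such that, for $n\geq1$, $x\in\X$ and $t\geq0$,
\begin{equation}\label{eq-point}
v_n^A(x,t)\leq\frac cn,\qquad v_n^A(x,t)\leq c\,\frac{1+t}{n^{3/2}}.
\end{equation}
\end{proposition}

The proof uses the following comparison between nearby starting points.

\begin{lemma}\label{Lem-reg}
Let $\ee$, $\delta$ and $n_0$ be as in Lemma \ref{Lem-stop}. Let $h,h'\geq0$ be bounded Borel functions such that $h(y,s)\leq h'(y',s')$ whenever $d(y,y')\leq\ee$ and $0\leq s'-s\leq4\ee$. If $d(x,x')\leq\delta$, $\ee\leq t'-t\leq3\ee$ and $n\geq2n_0$, then
\begin{align}
R^nh(x,t)&\leq R^nh'(x',t')+\ee\|R^{[n/2]}h\|_\infty+\beta_{[n/2]}\|h\|_\infty,\label{eq-reg1}\\
\Gr h(x,t)&\leq\Gr h'(x',t')+\ee\big(\|h\|_\infty+\|\Gr h\|_\infty\big).\label{eq-reg2}
\end{align}
\end{lemma}

\begin{proof}
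We may assume $t\geq0$. Let $T$ be the stopping time of Lemma \ref{Lem-stop}. For $k<T$ we have $0\leq(t'+S_k^{x'})-(t+S_k^x)\leq4\ee$. Hence, for every $n\geq1$, the event $\{T>n\}$ contributes at most $R^nh'(x',t')$ to $R^nh(x,t)$. For $k\leq n$, the event $\{T=k\}$ contributes at most $\Pp(T=k)\|R^{n-k}h\|_\infty$, by the Markov property. Summing over all $n$ and $k$ gives \eqref{eq-reg2}. To get \eqref{eq-reg1}, recall that $R$ is a contraction, and use assertion (2) of Lemma \ref{Lem-stop} for $k\leq n/2$ and assertion (3) for $n/2<k\leq n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-point}]
The sequence $a_n=\|w_n\|_\infty$ is non-increasing. Apply \eqref{eq-reg1} at time $2n$, with $\ee=1/6$, $h=\one_{(-\infty,0)}$ and $h'=\one_{(-\infty,1]}$. Let $(x_i)$ be a finite $\delta$-dense subset of $\X$. For $n\geq n_0$, $l\in\mathbb Z$ and $l\ee\leq t<(l+1)\ee$, averaging over $t'$ gives
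\[
w_{2n}(x,t)\leq\frac1\ee\sum_i\int_{(l+2)\ee}^{(l+3)\ee}v_{2n}^1(x_i,t')\,dt'+\frac{a_n}6+\beta_n.
\]
We have $w_{3n}\leq P^nw_{2n}$. By \eqref{eq-conc}, the walk at time $n$ falls in each interval $[l\ee,(l+1)\ee)$ with probability at most $c/\sqrt n$. Summing over $l$ and using \eqref{eq-int0}, we get
\[
a_{3n}\leq\frac c{\sqrt n}\sum_i\int_0^\infty v_{2n}^1(x_i,t')\,dt'+\frac{a_n}6+\beta_n\leq\frac{a_n}6+\frac cn.
\]
By Lemma \ref{Lem-rec}, $a_n\leq c/n$, and the first bound in \eqref{eq-point} follows from \eqref{eq-vw}. The second one follows from the first, by \eqref{eq-Markov} with $m=[n/2]$ and by \eqref{eq-tail}.
\end{proof}

\begin{corollary}\label{Cor-reg}
Let $h\in\Cc$ be non-negative and let $\eta>0$. There are $\delta,\ee>0$ such that
\[
\omega_{\delta,\ee}(\Gr h)\leq\eta,\qquad\limsup_{n\to\infty}n\,\omega_{\delta,\ee}(R^nh)\leq\eta.
\]
\end{corollary}

\begin{proof}
Let $h$ vanish on $\X\times(A,\infty)$. Let $m(\ee)$ be the supremum of $|h(y,s)-h(y',s')|$ over $d(y,y')\leq\ee$ and $|s-s'|\leq4\ee$. Apply Lemma \ref{Lem-reg} with $h'=h+m(\ee)\one_{(-\infty,A+4]}$. By \eqref{eq-Green}, \eqref{eq-point} and $n\beta_n\to0$, both quantities are at most $c(m(\ee)+\ee)$, with $c$ independent of $\ee$. This tends to $0$ with $\ee$.
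\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and uniqueness of the target measure}\label{Sec-target}

\subsection{The limit of the Green kernel}

\begin{proposition}\label{Prop-Green}
For every $h\in\Cc$ there is a number $\ell(h)$ such that $\Gr h(x,t)\to\ell(h)$ as $t\to\infty$, uniformly in $x\in\X$.
\end{proposition}

\begin{proof}
We may assume $h\geq0$. Let $h$ vanish on $\X\times(A,\infty)$. The function $F=\Gr h$ is bounded by \eqref{eq-Green}. By \eqref{eq-Markov}, for $t\geq0$,
\begin{equation}\label{eq-Green-tail}
F(x,t)-\sum_{k=1}^nR^kh(x,t)=\E\big(F(X_n^x,t+S_n^x);\ \tau_{x,t}>n\big).
\end{equation}
So, for fixed $n$, $F(x,t)-P^nF(x,t)\to0$ as $t\to\infty$, uniformly in $x$. Let $r,\eta>0$. By Corollary \ref{Cor-reg}, Lemma \ref{Lem-smooth} and \eqref{eq-gauss}, the upper limit as $b\to\infty$ of the oscillation of $F$ on $\X\times[b-r,b]$ is at most $2\eta+(2\gamma_n+cr/\sqrt n)\|F\|_\infty$. Letting $n\to\infty$ and then $\eta\to0$, we see that this oscillation tends to $0$.

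Now let $t\geq b>A+r$, and let $\tau'=\tau_{x,t-b}$ be the first time the walk started at level $t$ goes below $b$. Before this time, $h$ vanishes along the trajectory and the walk is not killed. Hence $F(x,t)=\E\,(h+F)(X^x_{\tau'},t+S^x_{\tau'})$. By \eqref{eq-over}, $t+S^x_{\tau'}$ lies in $[b-r,b]$ with probability at least $1-\varkappa(r)$. Therefore, for every $z\in\R$,
\begin{equation}\label{eq-maxprinc}
\sup_{\X\times[b,\infty)}|F-z|\leq\sup_{\X\times[b-r,b]}|F-z|+\varkappa(r)\big(\|h\|_\infty+\|F\|_\infty+|z|\big).
\end{equation}
Take for $z$ a value of $F$ on $\X\times[b-r,b]$. Let $b\to\infty$ and then $r\to\infty$. The oscillation of $F$ on $\X\times[b,\infty)$ tends to $0$, as required.
\end{proof}

The functional $\ell$ is linear and positive. We \emph{define} $\rho$ to be the Radon measure such that
\begin{equation}\label{eq-def-rho}
\rho(h)=\frac{\ups^2}2\,\ell(h)
\end{equation}
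for $h\in C_c(\X\times\R)$. By \eqref{eq-Green}, it is finite on the sets $\X\times(-\infty,A]$. By \eqref{eq-over} we have $\Gr\one_{(-\infty,-r)}\leq\varkappa(r)$. This proves \eqref{eq-minus-infty}. It also shows, by truncation, that \eqref{eq-def-rho} holds for all $h\in\Cc$, which is \eqref{eq-renewal}.

\subsection{From the Green kernel to the target measure}

\begin{proposition}\label{Prop-far}
Let $h\in\Cc$, $x_n\in\X$ and $t_n/\sqrt n\to s\in(0,\infty)$. Then
\[
\lim_{n\to\infty}n\,R^nh(x_n,t_n)=\ell(h)\,s\,\phi(s).
\]
\end{proposition}

\begin{proof}
We may assume $h\geq0$. We drop the starting point $(x_n,t_n)$ from the notation and write $u_k=R^kh(x_n,t_n)$. For $r>0$, let
\[
\Psi(r)=\Pp\Big(s+\min_{0\leq r'\leq r}\ups B_{r'}\geq0\Big)=\int_{-s/\sqrt r}^{s/\sqrt r}\phi(z)\,dz,
\]
so that $\Psi'(1)=-s\phi(s)$. Let $m=[rn]$. By Lemma \ref{Lem-FCLT}, $\Pp(\tau>m)\to\Psi(r)$ and $|t_n+S_m|\to\infty$ in probability. By \eqref{eq-Green-tail} and Proposition \ref{Prop-Green}, it follows that $\sum_{k>rn}u_k\to\ell(h)\Psi(r)$. Hence, for $\eta\in(0,1/2)$,
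\begin{equation}\label{eq-window}
\lim_{n\to\infty}\sum_{1\leq j\leq\eta^2n}u_{n+j}=\ell(h)\big(\Psi(1)-\Psi(1+\eta^2)\big).
\end{equation}

We show that the terms of this sum are nearly equal. The constants below may depend on $s$ and $h$, but not on $\eta$, and $n$ is large. Let $m_0=[\eta n]$ and $F_n=R^{n-m_0}h$. By \eqref{eq-point}, $\|F_n\|_\infty\leq c/n$. For $0\leq j\leq\eta^2n$, put $m=m_0+j$. By \eqref{eq-Markov},
\[
u_{n+j}=\E\big(F_n(X_m,t_n+S_m);\ \tau>m\big).
\]
By Lemma \ref{Lem-UI}, $\Pp(\tau\leq m)\leq cm/t_n^2\leq c\eta$, and so
\[
|u_{n+j}-P^mF_n(x_n,t_n)|\leq c\eta/n.
\]
By Lemma \ref{Lem-smooth} and Corollary \ref{Cor-reg}, uniformly in $j$,
\[
|P^mF_n(x_n,t_n)-\Phi_mF_n(t_n)|=o(1/n).
\]
Finally, by \eqref{eq-gauss},
\[
|\Phi_mF_n(t_n)-\Phi_{m_0}F_n(t_n)|\leq c\|F_n\|_\infty\,j/m_0\leq c\eta/n.
\]
These three bounds give $\limsup_n\max_{j\leq\eta^2n}n|u_{n+j}-u_n|\leq c\eta$. Together with \eqref{eq-window}, this yields
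\[
\limsup_{n\to\infty}\Big|nu_n-\ell(h)\frac{\Psi(1)-\Psi(1+\eta^2)}{\eta^2}\Big|\leq c\eta.
\]
It remains to let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Let $h\in\Cc$ and let $(x_n)$ be any sequence in $\X$. The integral in \eqref{eq-main} at $x=x_n$ equals
\[
\int_0^\infty t\,R^nh(x_n,t)\,dt=\int_0^\infty s\,nR^nh(x_n,s\sqrt n)\,ds.
\]
By \eqref{eq-point}, the last integrand is bounded by $cs$. By Proposition \ref{Prop-far} and dominated convergence, its integral over $[0,K]$ tends to $\ell(h)\int_0^Ks^2\phi(s)ds$. By \eqref{eq-int1}, the integral over $[K,\infty)$ is negligible as $n\to\infty$ and then $K\to\infty$. Since $\int_0^\infty s^2\phi(s)ds=\ups^2/2$, the limit is $\rho(h)$. The sequence $(x_n)$ being arbitrary, the convergence is uniform in $x$. The same argument for $-\sigma$ gives \eqref{eq-main-check}. That the measures are non-zero follows from Theorem \ref{Thm-renewal}, which we prove next.
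\end{proof}

\subsection{Properties of the target measure}
Let $\varphi\geq0$ be continuous on $\X$ and let $q\in C_c(\R)$. The change of variable used in \eqref{eq-change} gives
\[
\int_0^\infty t\,R^n(\varphi\otimes q)(x,t)\,dt=\int_\R q(u)\,\E\big(\varphi(X_n^x)(u-S_n^x);\ u\geq H^x_{0,n}\big)\,du.
\]
Since $H^x_{0,n}\geq S_n^x$, the last expectation is a non-negative, non-decreasing function of $u$. These functions are locally bounded uniformly in $n$, because the integrals converge for every $q$. By Helly's theorem there is a non-decreasing function $W^\varphi$ such that
\begin{equation}\label{eq-density}
\rho(\varphi\otimes q)=\int_\R q(u)W^\varphi(u)\,du\qquad(q\in C_c(\R)).
\end{equation}
In particular, $\rho$ gives no mass to the sets $\X\times\{u\}$. By approximation from above and below, \eqref{eq-renewal} therefore extends to the functions $h\one_J$, where $h\in\Cc$ and $J$ is an interval.

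\begin{proof}[Proof of Theorem \ref{Thm-renewal}]
We have already proved \eqref{eq-renewal}. If $f$ is bounded and uniformly continuous, then $f\one_{(-\infty,0)}$ is of the form just considered, and for $t\geq0$,
\[
\Gr(f\one_{(-\infty,0)})(x,t)=\E f\big(X^x_{\tau_{x,t}},t+S^x_{\tau_{x,t}}\big).
\]
Letting $t\to\infty$ gives the convergence in law. The choice $f=1$ gives $\rho(\X\times(-\infty,0))=\ups^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-prop}]
The density is $W=W^1$, and \eqref{eq-minus-infty} was proved above. We claim that $W^\varphi(y)/y\to\nu(\varphi)$ as $y\to\infty$, for every continuous $\varphi\geq0$. This gives \eqref{eq-plus-infty} for $h=\varphi\otimes q$, and then for all $h\in C_c(\X\times\R)$ by uniform approximation.

Let $q\geq0$ be continuous with compact support in $(0,2)$, and put $h_y(x,t)=\varphi(x)q(t/y)$ for $y\geq1$. By \eqref{eq-Green}, $\|\Gr h_y\|_\infty\leq cy^2$. Let $x_y\in\X$ and $t_y/y\to2$ as $y\to\infty$. We have
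\[
y^{-2}\Gr h_y(x_y,t_y)=\int_0^\infty R^{[ry^2]+1}h_y(x_y,t_y)\,dr.
\]
The integrand is bounded. By Lemma \ref{Lem-FCLT} it converges to
\[
\nu(\varphi)\,\E\Big(q(2+\ups B_r);\ 2+\min_{r'\leq r}\ups B_{r'}>0\Big).
\]
By \eqref{eq-Green-tail} and \eqref{eq-tail}, the integral over $r\geq r_0$ is at most $c/\sqrt{r_0}$, for $r_0\geq1$. The Green function of $2+\ups B$ killed at $0$ is $2\ups^{-2}\min\{2,u\}$. Hence
\[
y^{-2}\Gr h_y(x_y,t_y)\to z_0:=\frac2{\ups^2}\,\nu(\varphi)\int_0^\infty uq(u)\,du.
\]
Apply \eqref{eq-maxprinc} to $h_y$ with $b=2y$ and $z=y^2z_0$. Letting $y\to\infty$ and then $r\to\infty$, we get $y^{-2}\ell(h_y)\to z_0$. By \eqref{eq-density}, this reads
\[
\int_0^\infty q(u)\frac{W^\varphi(yu)}y\,du\to\nu(\varphi)\int_0^\infty uq(u)\,du.
\]
Take $q$ supported in $[1,1+\ee]$, and then in $[1-\ee,1]$. As $W^\varphi$ is non-decreasing, the claim follows.
\end{proof}

\subsection{Harmonicity and uniqueness}

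\begin{proof}[Proof of Theorem \ref{Thm-unique}]
Let $h\in C_c(\X\times\R)$ with $0\leq h\leq\one_{(-\infty,A]}$. For $r>0$,
\[
\Gr h=Rh+\Gr(\one_{[0,r]}Ph)+\Gr(\one_{(r,\infty)}Ph).
\]
As $t\to\infty$, the first term on the right tends to $0$. Since $Ph$ is continuous, the second tends to $2\ups^{-2}\rho(\one_{[0,r]}Ph)$. Since $Ph(y,s)\leq\Pp(s\leq A+N_1)$, Fubini's theorem and \eqref{eq-Green} bound the third term by $c\,\E((1+A+N_1)^2;A+N_1>r)$. Letting $t\to\infty$ and then $r\to\infty$, we obtain $\rho(h)=\rho(Rh)$. The measure $h\mapsto\rho(Rh)$ is therefore Radon and equal to $\rho$, so $\rho$ is harmonic.

Now let $\rho'$ be any harmonic Radon measure. For $b>0$, put $R_bh=\one_{[b,\infty)}Ph$, and define measures $\pi_{b,j}$ by
\[
\pi_{b,j}(f)=\rho'\big(R_b^j(\one_{(-\infty,b)}f)\big)\qquad(j\geq0).
\]
For $f\geq0$ we have $\rho'(R_bf)\leq\rho'(Rf)=\rho'(f)$. Hence the measures $\pi_{b,j}$ decrease with $j$ to a Radon measure $\pi_b$.

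Let $h\geq0$ be continuous with compact support in $\X\times(-\infty,b)$. Iterating the identity $R^nh=\one_{(-\infty,b)}R^nh+R_bR^{n-1}h$, we get
\[
R^nh=\sum_{i=0}^nR_b^{n-i}(\one_{(-\infty,b)}R^ih),\qquad\text{so that}\qquad\rho'(h)=\rho'(R^nh)=\sum_{i=0}^n\pi_{b,n-i}(R^ih).
\]
The $i$-th term is at most $\rho'(\one_{(-\infty,b)}R^ih)$. These bounds are summable, because the function $\one_{(-\infty,b)}(h+\Gr h)$ is bounded and has compact support. By dominated convergence,
\begin{equation}\label{eq-balayage}
\rho'(h)=\pi_b(h+\Gr h).
\end{equation}

For a compact set $D$ we have $\pi_b(D)\leq\pi_{b,1}(D)\leq\rho'(\one_{[b,\infty)}R\one_D)$. As $\rho'(R\one_D)=\rho'(D)$ is finite, it follows that
\begin{equation}\label{eq-escape}
\lim_{b\to\infty}\pi_b(D)=0.
\end{equation}
Since $\rho\neq0$, there is $h_0\geq0$ in $C_c(\X\times\R)$ with $\ell(h_0)>0$. Then $\Gr h_0\geq\ell(h_0)/2$ on $\X\times[0,\infty)$ outside a compact set. By \eqref{eq-balayage} and \eqref{eq-escape}, the masses $\pi_b(\X\times[0,\infty))$ stay bounded as $b\to\infty$. Let $m$ be their limit along some sequence. For any $h\geq0$ in $C_c(\X\times\R)$, the function $h+\Gr h-\ell(h)\one_{[0,\infty)}$ is bounded, vanishes for $t$ near $-\infty$, and tends uniformly to $0$ as $t\to+\infty$. So \eqref{eq-balayage} and \eqref{eq-escape} give $\rho'(h)=m\,\ell(h)$. Thus $\rho'=2m\ups^{-2}\rho$.
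\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The conditioned local limit theorem}\label{Sec-CLLT}

\begin{proof}[Proof of Theorem \ref{Thm-CLLT}]
The assertions on $V$ are contained in Lemma \ref{Lem-V}. By \eqref{eq-def-rho}, the main term in \eqref{eq-CLLT} is $\ell(h)V(x,t)\phi(t^+/\sqrt n)$.

We first treat $t\geq0$. By compactness, it suffices to prove that
\begin{equation}\label{eq-goal}
n^{3/2}R^nh(x_n,t_n)-\ell(h)V(x_n,t_n)\phi(t_n/\sqrt n)=o(1+t_n)
\end{equation}
along any sequence of integers $n\to\infty$ for which $t_n\geq0$ and $t_n/\sqrt n\to s\in[0,\infty]$. If $0<s<\infty$, this follows from Proposition \ref{Prop-far} and $V(x_n,t_n)\sim t_n$. If $s=\infty$, both terms are $o(t_n)$, by the first bound in \eqref{eq-point} and by Lemma \ref{Lem-V}.

Suppose that $s=0$. Fix $\eta\in(0,1/2)$; the constants below do not depend on $\eta$. Drop the starting point from the notation, and put
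\[
m=[\eta^2n],\qquad Y=t_n+S_m,\qquad D=\{\eta^2\sqrt n\leq Y\leq\sqrt{\eta n}\}.
\]
By \eqref{eq-Markov}, $R^nh(x_n,t_n)=\E(R^{n-m}h(X_m,Y);\tau>m)$. By \eqref{eq-tail}, for large $n$,
\begin{equation}\label{eq-Dc}
\E(1+Y;\tau>m,D^c)\leq(1+\eta^2\sqrt n)\,\Pp(\tau>m)+\frac{\E(Y^2;\tau>m)}{\sqrt{\eta n}}\leq c\sqrt\eta\,(1+t_n).
\end{equation}
On $\{\tau>m\}$ we have $(n-m)^{3/2}|R^{n-m}h(X_m,Y)|\leq c(1+Y)$, by \eqref{eq-point}. Proposition \ref{Prop-far} holds for arbitrary sequences, so its convergence is uniform in $x$ and in $s$ on compact subsets of $(0,\infty)$. Hence, uniformly on $D$,
\[
(n-m)^{3/2}R^{n-m}h(X_m,Y)=Y\Big(\ell(h)\phi\Big(\frac Y{\sqrt{n-m}}\Big)+o(1)\Big)=Y\big(\ell(h)\phi(0)+O(\eta)+o(1)\big).
\]
Combining this with \eqref{eq-Dc} and $V_m(x_n,t_n)\leq c(1+t_n)$, we obtain
\[
(n-m)^{3/2}R^nh(x_n,t_n)=\ell(h)\phi(0)V_m(x_n,t_n)+(1+t_n)\big(O(\sqrt\eta)+o(1)\big).
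\]
By Lemma \ref{Lem-V}, $V_m(x_n,t_n)=V(x_n,t_n)+o(1+t_n)$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq-goal}.

For $t<0$ and $n\geq2$, the expectation in \eqref{eq-CLLT} equals $\E(R^{n-1}h(X_1^x,Y);Y\geq0)$, where now $Y=t+S_1^x\leq N_1$. By the case already treated, its product with $(n-1)^{3/2}$ is
\[
\ell(h)\,\E\big(V(X_1^x,Y)\,\phi(Y/\sqrt{n-1});\ Y\geq0\big)+o(1),
\]
uniformly in $x$ and $t<0$. Replacing $\phi(Y/\sqrt{n-1})$ by $\phi(0)$ causes an error of at most $c\,\E\big[(1+N_1)(\phi(0)-\phi(N_1/\sqrt{n-1}))\big]$, which tends to $0$. What remains is $\ell(h)\phi(0)V(x,t)$, by Lemma \ref{Lem-V}. This proves \eqref{eq-CLLT}.

Finally, approximate $\one_{(-\infty,0)}$ from above and below by functions in $\Cc$. Since $\rho(\X\times\{0\})=0$ and $\rho(\X\times(-\infty,0))=\ups^2/2$, we obtain \eqref{eq-exit}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
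\section{Counterexamples}\label{Sec-examples}

For $k\geq2$, take the uniform law on a finite symmetric generating set of $\mathrm{SL}_k(\mathbb Z)$ containing the identity. Multiply the matrices by the positive constant which makes the first Lyapunov exponent vanish. The resulting law $\mu_k$ satisfies \HH.

\begin{proof}[Proof of Proposition \ref{Prop-sharp}]
(1) Let $\zeta_1,\zeta_2,\ldots$ be independent copies of a centered variable $\zeta\geq-1$ such that $\E\zeta^2=\infty$ and $\E|\zeta|^p<\infty$ for all $0<p<2$. Let $g'_1,g'_2,\ldots$ be independent with law $\mu_k$, and independent of the $\zeta_j$. The law $\mu$ of $g_j=e^{\zeta_j}g'_j$ has the required algebraic and moment properties, and $\lambda_\mu=0$. We have $S_n^x=Z_n+\sigma(g'_n\cdots g'_1,x)$, where $Z_n=\zeta_1+\cdots+\zeta_n$.

By the Marcinkiewicz--Zygmund inequality, $\E|Z_n|\geq c\,\E(\sum_{j\leq n}\zeta_j^2)^{1/2}$. The law of large numbers and Fatou's lemma then give $\E|Z_n|/\sqrt n\to\infty$. Since $\E(-Z_n)^+=\frac12\E|Z_n|$, Lemma \ref{Lem-UI} for $\mu_k$ shows that $\E(-S_n^x)^+/\sqrt n\to\infty$.

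The increments of $S_n^x$ are bounded below by a constant $-C$, so for $t\geq0$ the exit level lies in $[-C,0)$. Choose $h\in C_c(\X\times\R)$ with $h\geq\one_{[-C,0]}$. Then
\[
\frac1n\sum_{j=1}^n\int_0^\infty t\,R^jh(x,t)\,dt\geq\frac1n\int_0^\infty t\,\Pp(\tau_{x,t}\leq n)\,dt\geq\frac1{2n}\big(\E(-S_n^x)^+\big)^2\to\infty.
\]
Hence the sequence \eqref{eq-rhon} is unbounded.

(2) Let $\mathbb V=\R^2\otimes\R^2$ and $g_j=O\otimes g'_j$, where the $g'_j$ are independent with law $\mu_2$ and $O$ is a fixed rotation whose angle is not a rational multiple of $\pi$. Then $\lambda_\mu=0$. A finite union of subspaces preserved by $\Gamma_\mu$ is preserved by the group generated by $O\otimes1$ and $1\otimes\mathrm{SL}_2(\mathbb Z)$. By Zariski density it is preserved by $\mathrm{SO}_2(\R)\otimes\mathrm{SL}_2(\R)$, which is connected and acts irreducibly. So $\Gamma_\mu$ is strongly irreducible.

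Let $x=\R(e\otimes v)$. Then $X_n^x=\R(O^ne\otimes g'_n\cdots g'_1v)$ and $S_n^x=\sigma(g'_n\cdots g'_1,\R v)$. Let $f$ be a non-constant continuous function on the projective line, and let $\varphi$ be a continuous function on $\X$ with $\varphi(\R(e'\otimes v'))=f(\R e')$ for all non-zero $e'$ and $v'$. Let $\rho_2$ be the target measure of $\mu_2$, and choose $q\in C_c(\R)$ with $\rho_2(1\otimes q)=1$. By Theorem \ref{Thm-main} for $\mu_2$, the integral \eqref{eq-rhon} for $h=\varphi\otimes q$ equals $f(O^n\R e)(1+o(1))$. It has no limit, because the sequence $(O^n\R e)$ is dense in the projective line.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AGP18} F. Aurzada, N. Guillotin-Plantard and F. P\`ene, Persistence probabilities for stationary increment processes, \emph{Stochastic Process. Appl.} 128 (2018), 1750--1771.

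\bibitem{BM26} P. G. Barrientos and D. Malicet, Limit theorems for random matrix products with a simple top Lyapunov exponent, arXiv:2610.12678.

\bibitem{BQ16} Y. Benoist and J.-F. Quint, Central limit theorem for linear groups, \emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem{BQ16b} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{Bil99} P. Billingsley, \emph{Convergence of probability measures}, second edition, Wiley, 1999.

\bibitem{BL85} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{Bre68} L. Breiman, \emph{Probability}, Addison-Wesley, 1968.

\bibitem{CSXZ} Z.-J. Cai, Q.-M. Shao, H. Xiao and Z.-S. Zhang, Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment, arXiv:2610.33342.

\bibitem{DSW18} D. Denisov, A. Sakhanenko and V. Wachtel, First-passage times for random walks with nonidentically distributed increments, \emph{Ann. Probab.} 46 (2018), 3313--3350.

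\bibitem{DW15} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{DKW} T.-C. Dinh, L. Kaufmann and H. Wu, Random walks on $\mathrm{SL}_2(\mathbb C)$: spectral gap and limit theorems, arXiv:2106.04019.

\bibitem{GLP17} I. Grama, \'E. Le Page and M. Peign\'e, Conditioned limit theorems for products of random matrices, \emph{Probab. Theory Related Fields} 168 (2017), 601--639.

\bibitem{GQXI} I. Grama, J.-F. Quint and H. Xiao, Conditioned random walks on linear groups I: construction of the target harmonic measure, arXiv:2410.05812.

\bibitem{GQXII} I. Grama, J.-F. Quint and H. Xiao, Conditioned random walks on linear groups II: local limit theorems, arXiv:2410.05897.

\bibitem{GQX26} I. Grama, J.-F. Quint and H. Xiao, Local limit theorem for the operator norm of products of random matrices, arXiv:2607.19873.

\bibitem{GL16} Y. Guivarc'h and \'E. Le Page, Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 503--574.

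\bibitem{GR85} Y. Guivarc'h and A. Raugi, Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence, \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 187--242.

\bibitem{GU05} Y. Guivarc'h and R. Urban, Semigroup actions on tori and stationary measures on projective spaces, \emph{Studia Math.} 171 (2005), 33--66.

\bibitem{Kes74} H. Kesten, Renewal theory for functionals of a Markov chain with general state space, \emph{Ann. Probab.} 2 (1974), 355--386.

\bibitem{Kre85} U. Krengel, \emph{Ergodic theorems}, de Gruyter, 1985.

\bibitem{LeP82} \'E. Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires, in \emph{Probability measures on groups}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{Spi} F. Spitzer, \emph{Principles of random walk}, second edition, Springer, 1976.

\end{thebibliography}

\end{document}
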